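# Staged Trees and Closed-Form Maximum Likelihood Estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum likelihood estimator (MLE) of a square-free staged tree is a ratio of products of event counts. We prove a converse for arbitrary discrete models. A model has an MLE of this form if and only if it describes independent categorical variables with values missing at random under a known mechanism. It is a staged tree model if and only if, in addition, every set of two or more atoms lies in more events of the denominator than of the numerator. The proofs rest on a canonical decomposition of every discrete model with rational MLE into variation independent blocks. For a staged tree, these blocks determine which stages occur in its statistical equivalence class.

**Keywords:** Algebraic Statistics; Chain Event Graphs; Horn Matrices; Maximum Likelihood; Staged Trees.

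## 1. Introduction

Staged trees and chain event graphs [20] generalize discrete Bayesian networks by allowing any transition probabilities in an event tree to be identified floret by floret. Görgen and Smith [13] studied when two square-free staged trees define the same model. They also asked which models have a tree representation at all, and gave a criterion in terms of nested factorizations of a polynomial. An algorithm for finding these factorizations followed in [11]. Both results start from a given monomial parametrization. Here we decide the question for a bare set of distributions, using only its maximum likelihood estimator.

This leads to an older problem: which models can be fitted by multiplying and dividing sums of cell counts? The answer is known inside particular families, such as hierarchical log-linear models [14] and two-way quasi-independence models [6]. Huh [16] and Duarte, Marigliano and Sturmfels [9] showed that every rational MLE is a Horn map, and [9] exhibits staged trees as examples. Their characterization is an identity which the estimator must satisfy. It does not say what kind of experiment produces the model. Further families have been constructed in [8], and curves have been studied in [1, 4]. To our knowledge, no general converse leading from such an estimator to a sampling mechanism has been available.

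We give this converse in three steps.

- Theorem 1 applies to every discrete model with rational MLE. The linear forms in the estimator fall into canonical blocks. The model is parametrized by a product of polytopes, one for each block, and each block is fitted by matching moments.
- Theorem 2 classifies the models whose MLE is a product of powers of event counts. They are exactly the multilinear models on products of simplices. Neither a graph nor a log-linear structure is assumed.
- Theorem 3 identifies the square-free staged trees among them by a condition on the exponents of the estimator.

In Section 4 we apply these results to statistical equivalence. A collection of disjoint events is a stage of some equivalent tree exactly when the estimator reproduces their observed odds for all data. The blocks list all such collections, and so play a part similar to the chain components of an essential graph [2].

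The blocks are related to the zero-sum decompositions of Gale duals in the theory of dual defective toric varieties [7, 10]. What we add is their orthogonality and the global product structure of the model. The adjustment factors which define them are named after those of relational models [17].

## 2. Staged Tree Models and Their Estimators

Let $\Omega$ be a finite set of at least two atoms and let $U=\mathbb R^\Omega_{>0}$. For a vector $u$ and an event $A\subseteq\Omega$ we write $u(A)=\sum_{\omega\in A}u_\omega$. We write $1_A$ for the indicator vector of $A$ and $\langle\cdot,\cdot\rangle$ for the standard inner product.

A *model* is a set $\mathbb P$ of strictly positive distributions on $\Omega$. It has MLE $\hat p$ if, for each $u\in U$, the point $\hat p(u)$ is the unique maximizer of $\sum_\omega u_\omega\log p_\omega$ over $p\in\mathbb P$. Every point of $\mathbb P$ is then its own estimate, so $\mathbb P=\hat p(U)$.

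**Definition 1 (Count MLE).** A model has a *count MLE* if there are real constants $\lambda_\omega$ and $e(A,\omega)$ such that
$$
\hat p_\omega(u)=\lambda_\omega\prod_{\emptyset\ne A\subseteq\Omega}u(A)^{e(A,\omega)}\qquad\text{for all }u\in U,\ \omega\in\Omega .
$$

**Definition 2 (Staged tree).** Take a rooted tree with leaf set $\Omega$ in which every internal vertex has at least two children. Partition the internal vertices into *stages* $s\in S$. The edges leaving a vertex of stage $s$ carry the labels $\theta_{s1},\dots,\theta_{sk_s}$, once each, and the vector of these labels ranges over an open probability simplex. The probability of an atom is the product of the labels on its path.

The tree is *square-free* if no path meets a stage twice. Two trees are *statistically equivalent* if they define the same model.

We next drop the tree and keep only the events on which its labels appear.

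**Definition 3 (Multilinear model).** A *split* is a tuple $(A_1,\dots,A_k)$ of $k\ge2$ disjoint nonempty events. Its *support* is their union $B$. Its *imset* is the function $\delta_{A_1}+\dots+\delta_{A_k}-\delta_B$ on nonempty events, where $\delta_A$ equals one at $A$ and zero elsewhere.

Take a finite family of splits $(A_{s1},\dots,A_{sk_s})$, $s\in S$, with supports $B_s$, and weights $\lambda_\omega>0$. Let $\Theta$ be the product of the corresponding open simplices and put
$$
\pi_\omega(\theta)=\lambda_\omega\prod_{(s,i):\ \omega\in A_{si}}\theta_{si}. \tag{2.1}
$$
If $\sum_\omega\pi_\omega=1$ on $\Theta$, we call $\pi(\Theta)$ a *multilinear model*.

A square-free staged tree defines a multilinear model with $\lambda=1$. Here $A_{si}$ consists of the atoms whose path carries the label $\theta_{si}$. We identify each stage with this split.

Up to a constant, the log-likelihood of a multilinear model is $\sum_{s,i}u(A_{si})\log\theta_{si}$. Its unique maximizer is $\hat\theta_{si}=u(A_{si})/u(B_s)$. So the model has the count MLE
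$$
\hat p_\omega(u)=\lambda_\omega\prod_{A\ni\omega}u(A)^{h(A)}, \tag{2.2}
$$
where $h$ is the sum of the imsets of its splits. The word imset is taken from Studený [21].

**Remark 1.** Let $X=\prod_s\{1,\dots,k_s\}$ and attach to each atom the nonempty box
$$
R_\omega=\{x\in X: x_s=i\text{ whenever }\omega\in A_{si}\}.
$$
The polynomial $\sum_\omega\pi_\omega$ is affine on each simplex. So it equals one on $\Theta$ if and only if it does so at the vertices, that is,
$$
\sum_{\omega:\ x\in R_\omega}\lambda_\omega=1\qquad\text{for all }x\in X. \tag{2.3}
$$
A multilinear model therefore describes the following experiment. Draw independent variables $x_s$ with laws $\theta_s$. Then choose among the atoms with $x\in R_\omega$, with probabilities $\lambda_\omega$. The reported atom reveals the variables $x_s$ with $\omega\in B_s$, and the chance of the report does not depend on the values of the others. These values are missing at random [19], under a known mechanism.

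We use the following fact repeatedly.

**Lemma 1.** *Let $\ell_1,\dots,\ell_m$ be pairwise non-proportional linear forms on a real vector space. If they are positive on a nonempty open set on which $\sum_i\gamma_i\log\ell_i$ is constant, then every $\gamma_i$ is zero.*

*Proof.* Differentiating and clearing denominators gives the polynomial identity $\sum_i\gamma_i\bigl(\prod_{j\ne i}\ell_j(x)\bigr)\ell_i=0$, which holds for all $x$. Evaluate it at a point where $\ell_i$ vanishes and no other form does. ∎

**Definition 4 (Horn map).** Let $\mathcal A$ be a finite set of pairwise non-proportional nonzero vectors in $\mathbb R^\Omega_{\ge0}$. Let $h(a)$, $a\in\mathcal A$, be nonzero real numbers with $\sum_a h(a)a=0$, and let $\lambda_\omega>0$. The map on $U$ given by
$$
p_\omega(u)=\lambda_\omega\prod_{a\in\mathcal A}\langle a,u\rangle^{h(a)a_\omega}
$$
is a *Horn map* if $\sum_\omega p_\omega(u)=1$ for all $u$. It is a *count map* if every $a\in\mathcal A$ is an indicator vector.

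For a count map we identify $1_A$ with $A$ and extend $h$ by zero to all nonempty events. The map then has the form (2.2).

**Lemma 2.** *(a) Every rational MLE is a Horn map. (b) Every count MLE is a count map, and its $h$ and $\lambda$ are determined by the model.*

*Proof.* Part (a) is known. By [16] and [9, Theorem 1 and Proposition 23], a rational MLE has the form $\lambda_\omega\prod_i\langle H_i,u\rangle^{H_{i\omega}}$. Here the $H_i$ are nonzero, pairwise non-proportional integer vectors with sum zero, and each is either nonnegative or nonpositive. Take $a=\pm H_i$ and $h(a)=\pm1$, and absorb signs into $\lambda$.

For (b), write $e_A=(e(A,\omega))_\omega$. The function $v\mapsto\sum_\omega u_\omega\log\hat p_\omega(v)$ is maximal at $v=u$. Hence
$$
\sum_A\frac{\langle e_A,u\rangle}{u(A)}\,1_A=0\qquad\text{for all }u\in U.
$$
Clear denominators and evaluate at a general point of the hyperplane $u(A)=0$. This shows that $\langle e_A,u\rangle$ vanishes on that hyperplane, so $e_A=h(A)1_A$ for some number $h(A)$. The display now reads $\sum_Ah(A)1_A=0$. Uniqueness follows from Lemma 1. ∎

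We call $h$ the *imset of the model*. For rational estimators, its uniqueness is the known uniqueness of the minimal Horn matrix [5, 9].

## 3. A Likelihood Characterization of Staged Tree Models

We first decompose an arbitrary Horn map. We then show that a count map can be taken apart one split at a time, and finally decide when the splits fit into a tree.

### 3.1. Rational Estimators and the Block Decomposition

Fix a Horn map $p$. The Jacobian matrix of $\log p$ is the symmetric matrix
$$
K=K(u)=\sum_{a\in\mathcal A}h(a)\frac{aa^{\top}}{\langle a,u\rangle}.
$$
Since $\sum_ah(a)a=0$, we have $Ku=0$. Differentiating $\sum_\omega p_\omega=1$ gives $Kp(u)=0$.

Let $P$ be the diagonal matrix with entries $p_\omega(u)$ and put $(f,g)=f^\top Pg$. The operator $KP$ is self-adjoint for this inner product. From now on, orthogonality refers to $(\cdot,\cdot)$.

**Definition 5 (Blocks).** The *adjustment factor* of a nonzero vector $a\ge0$ is the function
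$$
r_a(u)=\frac{\langle a,p(u)\rangle}{\langle a,u\rangle}.
$$
Two elements of $\mathcal A$ lie in the same *block* if their adjustment factors agree on all of $U$. We denote the blocks by $\mathcal A_1,\dots,\mathcal A_m$, their adjustment factors by $r_1,\dots,r_m$ and their linear spans by $V_1,\dots,V_m$.

The functions $r_j$ are positive and analytic, so they take pairwise different values on a dense open subset of $U$.

**Lemma 3.** *Every block satisfies $\sum_{a\in\mathcal A_j}h(a)a=0$.*

*Proof.* Choose $u$ such that $K(u)$ has maximal rank and the numbers $r_j(u)$ are distinct. Put $N=\ker K(u)$. This space contains $u$ and $p(u)$.

We recall the classical argument that the fibers of a gradient map are linear. By the constant rank theorem, $\log p$ maps a small neighborhood of $u$ onto a submanifold. The fiber $F$ through $u$ in this neighborhood is a connected manifold with tangent spaces $\ker K(v)$. For every $v\in F$, the image of $K(v)$ is the tangent space of the submanifold at $\log p(u)$, and so does not depend on $v$. As $K(v)$ is symmetric, $\ker K(v)=N$. Hence $F$ is an open subset of $u+N=N$.

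Now group the vectors $a\in\mathcal A$ according to proportionality of the forms $\langle a,\cdot\rangle$ restricted to $N$. Each $\log p_\omega$ is constant on $F$. By Lemma 1, the sum of $h(a)a$ over each group is zero. Because $u,p(u)\in N$, vectors in one group have the same value $r_a(u)$ and therefore lie in the same block. So each block is a union of groups. ∎

**Lemma 4.** *Let $V\subseteq\mathbb R^\Omega$ be a subspace and $r$ a differentiable function such that $\langle f,p(u)\rangle=r(u)\langle f,u\rangle$ for all $f\in V$ and $u\in U$. Then, at every $u$,*
$$
KPf=r(u)f\qquad\text{for all }f\in V\text{ with }\langle f,u\rangle=0.
$$

*Proof.* Taking gradients in the hypothesis gives $KPf=r(u)f+\langle f,u\rangle\nabla r(u)$. ∎

For each block, put $e_j=\sum_{a\in\mathcal A_j}a$ and define the normalized moments
$$
\mu_j(u)=\left(\frac{\langle a,u\rangle}{\langle e_j,u\rangle}\right)_{a\in\mathcal A_j}.
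$$
The values of $\mu_j$ are exactly the strictly positive convex combinations of the points $(a_\omega/e_{j\omega})_{a\in\mathcal A_j}$ with $e_{j\omega}>0$. So $Q_j=\mu_j(U)$ is the relative interior of a polytope of dimension $\dim V_j-1$.

Put $Q=Q_1\times\dots\times Q_m$ and $\mu=(\mu_1,\dots,\mu_m)$. For $y\in Q$ define
$$
\psi_\omega(y)=\lambda_\omega\prod_{j=1}^m\ \prod_{a\in\mathcal A_j}y_a^{\,h(a)a_\omega}.
$$

**Theorem 1.** *For every Horn map, and in particular for every rational MLE, the following hold.*

*(a) At every $u\in U$, the spaces $T_j=\{f\in V_j:\langle f,u\rangle=0\}$ are mutually orthogonal. Their sum is the image of $K$, and $KP$ acts on $T_j$ as multiplication by $r_j(u)$. In particular, $K$ has constant rank $d=\dim Q$.*

*(b) We have $p=\psi\circ\mu$. The map $\psi$ is an analytic diffeomorphism from $Q$ onto $p(U)$, with inverse $\mu$.*

*Proof.* (a) By the definition of a block,
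$$
\langle f,p(u)\rangle=r_j(u)\langle f,u\rangle\qquad\text{for all }f\in V_j. \tag{3.1}
$$
Lemma 4 shows that $KP$ acts on $T_j$ as multiplication by $r_j(u)$. Where the numbers $r_j(u)$ are distinct, the spaces $T_j$ are orthogonal because $KP$ is self-adjoint. The space $T_j$ is spanned by the vectors
$$
a-\frac{\langle a,u\rangle}{\langle e_j,u\rangle}\,e_j,\qquad a\in\mathcal A_j, \tag{3.2}
$$
which depend continuously on $u$. So orthogonality holds on all of $U$.

Write $K=\sum_jK_j$, where $K_j$ collects the terms from $\mathcal A_j$. The matrix $K_j$ is symmetric, its columns lie in $V_j$, and $K_ju=0$ by Lemma 3. So its image lies in $T_j$. Conversely, $T_j$ lies in the image of $K$ because $r_j(u)>0$. Since $\dim T_j=\dim V_j-1$, this proves (a).

(b) By Lemma 3, the powers of $\langle e_j,u\rangle$ cancel in $\psi(\mu(u))$, so $p=\psi\circ\mu$. The gradients of the components of $\mu_j$ are positive multiples of the vectors (3.2), and the spaces $T_j$ are linearly independent. Hence $\mu:U\to Q$ is a submersion and its image is open.

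Equation (3.1) gives $\mu(p(u))=\mu(u)$. So the identities
$$
\sum_\omega\psi_\omega(y)=1\qquad\text{and}\qquad\mu(\psi(y))=y
$$
hold on the open set $\mu(U)$. Both are analytic in $y$ and $Q$ is convex, so they hold on all of $Q$. It follows that $\mu(U)=Q$ and $p(U)=\psi(Q)$, and that $\mu$ inverts $\psi$. ∎

Thus every discrete model with rational MLE is a smooth manifold with variation independent parameters $y_1,\dots,y_m$. Its likelihood is a product with one factor for each block. The scores of block $j$ lie in $T_j$, so the Fisher information is block diagonal. The estimate is the unique point of the model with the same normalized moments as the data. Smoothness was known for staged trees [12], and the last statement is a form of Birch's theorem for curved models.

### 3.2. Count Estimators and the Removal of Splits

We now assume that $p$ is a count map. By its *rank* we mean the rank $d$ of $K$. By Lemma 1, the rank is zero if and only if $h=0$.

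**Definition 6 (Exact split).** A split $(A_1,\dots,A_k)$ is *exact* for $p$ if the vectors $1_{A_1},\dots,1_{A_k}$ have the same adjustment factor. Equivalently, the fitted odds between its events equal the observed odds for all $u\in U$.

**Lemma 5.** *Every count map with $h\ne0$ has an exact split.*

*Proof.* Take a block $\mathcal A_j$. By Lemma 3 it contains an event $B$ with $h(B)<0$. Fix $\omega\in B$.

By Theorem 1(b), $\psi_\omega\le1$ on $Q$. Holding the coordinates of all other blocks fixed, we see that the factor
$$
\prod_{A\in\mathcal A_j,\ A\ni\omega}u(A)^{h(A)}
$$
is bounded on $U$. Let $u$ equal $\varepsilon$ on $B$ and one elsewhere. As $\varepsilon\to0$, this factor is asymptotic to a positive multiple of $\varepsilon^\kappa$, where
$$
\kappa=\sum_{A\in\mathcal A_j,\ \omega\in A\subseteq B}h(A).
$$
So $\kappa\ge0$. Since $h(B)<0$, the block contains an event $A\subsetneq B$.

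The vectors $1_A$ and $1_B$ have adjustment factor $r_j$, and hence so does their difference. Therefore $(A,B\setminus A)$ is exact. ∎

The next lemma is the main step. It says that any exact split can be removed from the estimator, whether or not its events appear there.

**Lemma 6.** *Let $p$ be a count map of rank $d$ with imset $h$. Let $(A_1,\dots,A_k)$ be an exact split with support $B$ and imset $\phi$. Then $h-\phi$ is the imset of a count map of rank $d-k+1$.*

*Proof.* Put $h'=h-\phi$, and note that $\sum_Ah'(A)1_A=0$. Define
$$
q_\omega(u)=\prod_{A\ni\omega}u(A)^{h'(A)},\qquad t_i(u)=\frac{u(A_i)}{u(B)}.
$$
The Jacobian of $\log q$ is $K'=K-L$, where
$$
L=\sum_i\frac{1_{A_i}1_{A_i}^\top}{u(A_i)}-\frac{1_B1_B^\top}{u(B)}.
$$

Let $r$ be the common adjustment factor of the split. Let $W$ be the span of the $1_{A_i}$, and put $T=\{f\in W:\langle f,u\rangle=0\}$. For $f\in W$ we have $(f,1_B)=\langle f,p(u)\rangle=r\langle f,u\rangle$. So $T$ is the orthogonal complement of $1_B$ in $W$, and has dimension $k-1$.

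By exactness, $u(A_i)=(1_{A_i},1_{A_i})/r$, and likewise for $B$. Hence, for every vector $g$,
$$
LPg=r\left(\sum_i\frac{(1_{A_i},g)}{(1_{A_i},1_{A_i})}\,1_{A_i}-\frac{(1_B,g)}{(1_B,1_B)}\,1_B\right).
$$
The events $A_i$ are disjoint, so their indicators form an orthogonal basis of $W$. The expression in brackets is therefore the orthogonal projection of $g$ onto $T$.

By Lemma 4, $KP$ acts on $T$ as multiplication by $r$. Being self-adjoint, it also preserves $T^\perp$. So $K'P$ vanishes on $T$ and agrees with $KP$ on $T^\perp$. We conclude that, at every $u\in U$,
$$
\operatorname{rank}K'=d-k+1\qquad\text{and}\qquad T\cap\operatorname{im}K'=\{0\}. \tag{3.3}
$$

Fix $u$. Since $K'$ has constant rank, the fiber of $q$ through $u$ is locally a manifold with tangent space $\ker K'$. The gradients of $t_1,\dots,t_k$ span $T$. As $K'$ is symmetric, a vector $f$ with $\langle f,v\rangle=0$ for all $v\in\ker K'$ lies in $\operatorname{im}K'$. By (3.3), no nonzero element of $T$ has this property. So the restriction of $t$ to the fiber is a submersion into the simplex, and its values fill an open set.

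Along the fiber, the equation $\sum_\omega p_\omega=1$ reads
$$
\sum_{\omega\notin B}\lambda_\omega q_\omega(u)+\sum_i t_i\sum_{\omega\in A_i}\lambda_\omega q_\omega(u)=1.
$$
This equation is affine in $t$ and holds on an open subset of the simplex, so it holds at $t_1=\dots=t_k=1/k$. Put $\lambda'_\omega=\lambda_\omega/k$ on $B$ and $\lambda'_\omega=\lambda_\omega$ elsewhere. Then $\sum_\omega\lambda'_\omega q_\omega(u)=1$. Since $u$ was arbitrary, $h'$ and $\lambda'$ define a count map, and its rank is given by (3.3). ∎

Applying Lemmas 5 and 6 repeatedly, we obtain the following.

**Proposition 1.** *The imset of a count map of rank $d$ is a sum of $d$ imsets of two-event splits. In particular, it is integer valued and $\sum_Ah(A)=d$.* ∎

**Theorem 2.** *A discrete model $\mathbb P$ has a count MLE if and only if it is multilinear. In that case, a family of splits parametrizes $\mathbb P$ as in (2.1), for suitable weights, if and only if their imsets sum to the imset of $\mathbb P$.*

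*Proof.* A multilinear model has the count MLE (2.2), and by Lemma 2(b) the imsets of its splits sum to the imset of the model.

Conversely, let $\mathbb P$ have a count MLE $\hat p$ with imset $h$, weights $\lambda$ and rank $d$. Take any family of splits whose imsets sum to $h$. One exists by Proposition 1. Summing over all events gives
$$
\dim\Theta=\sum_s(k_s-1)=\sum_Ah(A)=d.
$$
Define $\pi$ by (2.1) and put $\hat\theta_{si}(u)=u(A_{si})/u(B_s)$. Then $\hat p=\pi\circ\hat\theta$. The map $\hat p$ has rank $d=\dim\Theta$, so $\hat\theta$ is a submersion and its image is open in $\Theta$.

The polynomial identity $\sum_\omega\pi_\omega=1$ holds on that image, and hence on all of $\Theta$. So $\pi(\Theta)$ is a multilinear model. Its MLE is $\pi\circ\hat\theta=\hat p$, and therefore $\pi(\Theta)=\hat p(U)=\mathbb P$. ∎

### 3.3. Recovering the Tree

For a model with count MLE and a nonempty event $C$, put
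$$
c(C)=-\sum_{A\supseteq C}h(A).
$$
This is the number of denominator events containing $C$ minus the number of numerator events containing $C$, counted with multiplicity. It is an analogue of the characteristic imset of a Bayesian network [15].

We say that a split *separates* $C$ if its support contains $C$ and none of its events does. The imset of a split contributes one to $c(C)$ if the split separates $C$, and zero otherwise. So, in every multilinear parametrization of the model,
$$
c(C)=\#\{s\in S:\ s\text{ separates }C\}. \tag{3.4}
$$

**Theorem 3.** *A discrete model $\mathbb P$ is represented by a square-free staged tree if and only if it has a count MLE and $c(C)\ge1$ for every event $C$ with at least two atoms.*

*In that case, every family of splits whose imsets sum to $h$ is the family of stages of a square-free staged tree representing $\mathbb P$. Any split in the family with support $\Omega$ can be placed at the root.*

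*Proof.* Suppose that a square-free staged tree represents $\mathbb P$. Then $\mathbb P$ has a count MLE. If $C$ has at least two atoms, the stage of the last vertex common to their paths separates $C$. So $c(C)\ge1$ by (3.4).

For the converse, take any family of splits whose imsets sum to $h$. By Theorem 2 it parametrizes $\mathbb P$. Consider the boxes $R_\omega$ of Remark 1. By (3.4), any two atoms are separated by some split, so their boxes are disjoint. Equation (2.3) then shows that the boxes partition $X$ and that every $\lambda_\omega$ equals one.

We grow a tree from the root. Each vertex will carry a box $Y$, obtained by fixing the coordinates named on the path to that vertex, and an event $C$ with $Y=\bigcup_{\omega\in C}R_\omega$. The root carries $X$ and $\Omega$.

If $C$ has at least two atoms, choose a split $s$ which separates $C$. Every box $R_\omega$ with $\omega\in C$ fixes $x_s$, and not all of them fix it to the same value. So $x_s$ is not fixed in $Y$. Assign the vertex to stage $s$ and give it $k_s$ children. The $i$th edge has label $\theta_{si}$, and the $i$th child carries
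$$
Y\cap\{x_s=i\}\qquad\text{and}\qquad C\cap A_{si}.
$$
This box is nonempty and is the union of the $R_\omega$ with $\omega\in C\cap A_{si}$. So the event at each child is nonempty and the construction can continue.

Each step fixes a new coordinate, so the process stops and the tree is square-free. A leaf carries a single atom $\omega$ and the box $Y=R_\omega$. Since every $k_s\ge2$, a box determines its fixed coordinates. So the labels on the path to $\omega$ are exactly the $\theta_{si}$ with $\omega\in A_{si}$, and the tree has the parametrization (2.1).

Finally, a split with support $\Omega$ separates $\Omega$, so it may be chosen in the first step. ∎

Allowing a stage to repeat along a path gives no further models with count MLE.

**Lemma 7.** *A staged tree whose model has a count MLE is square-free.*

*Proof.* Let $a_{si}$ be the vector which counts how often the label $\theta_{si}$ occurs on each path, and put $b_s=\sum_ia_{si}$. The MLE of any staged tree is
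$$
\hat p_\omega(u)=\prod_{s,i}\left(\frac{\langle a_{si},u\rangle}{\langle b_s,u\rangle}\right)^{(a_{si})_\omega}.
$$
Call a vector *uneven* if it has two different nonzero entries.

Suppose that a path meets stage $s$ twice. Let $v$ be its first vertex in $s$, and let it leave $v$ by the label $\theta_{si}$. Every internal vertex offers at least two labels. So there are paths through $v$ which use $\theta_{si}$ at least twice, exactly once, and never. Thus $a_{si}$ is uneven, and it has fewer nonzero entries than $b_s$.

Now assume that the tree is not square-free. Among the uneven vectors $a_{si}$, choose one with the fewest nonzero entries and call it $a$. If some $b_{s'}$ were proportional to $a$, it would have an entry of at least two. Then $s'$ would repeat along a path, and the previous paragraph would give an uneven vector with fewer nonzero entries than $a$.

So the form $\langle a,u\rangle$ does not cancel from the estimator. It is not proportional to an event count, and Lemma 1 shows that the MLE is not a count MLE. ∎

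**Example 1.** Write $\bar x=1-x$, and similarly for $y$ and $z$. The five monomials
$$
x\bar y,\qquad y\bar z,\qquad z\bar x,\qquad xyz,\qquad\bar x\bar y\bar z
$$
sum to one and define a multilinear model. Its three splits have supports $\{1,3,4,5\}$, $\{1,2,4,5\}$ and $\{2,3,4,5\}$. None of these is $\Omega$, so $c(\Omega)=0$. By Theorem 3 and Lemma 7, no staged tree represents this model, under any parametrization.

The underlying partition of the cube is well known. It describes a classical process without causal order [3], and it is a missing at random mechanism which is not sequential in the sense of [18]. The example shows that the condition on $c$ cannot be dropped from Theorem 3.

## 4. Reading an Equivalence Class from the Estimator

Fix a square-free staged tree with model $\mathbb P$. By Lemma 7, every statistically equivalent tree is square-free. By Theorems 2 and 3, the families of stages of these trees are exactly the decompositions of $h$ into imsets of splits. We can also say which individual stages occur.

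**Theorem 4.** *For a split $(A_1,\dots,A_k)$, the following are equivalent.*

*(a) It is a stage of some staged tree representing $\mathbb P$.*

*(b) It is exact for the MLE of $\mathbb P$.*

*(c) The vectors $1_{A_1},\dots,1_{A_k}$ lie in a common block space $V_j$.*

*In particular, a partition of $\Omega$ into at least two events is the root floret of some representation if and only if the fitted probability of each event equals its observed frequency for all data.*

*Proof.* (a)⇒(b). Let the split be stage $s$. Differentiating $\sum_\omega\pi_\omega=1$ along the simplex of $s$ shows that $\sum_{\omega\in A_{si}}\pi_\omega(\theta)/\theta_{si}$ does not depend on $i$. Substituting $\theta=\hat\theta(u)$ gives exactness.

(b)⇒(a). Remove the split by Lemma 6 and decompose the remainder by Proposition 1. This gives a decomposition of $h$ which contains the split, and Theorem 3 applies.

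(c)⇒(b). This follows from (3.1).

(b)⇒(c). Let $r$ be the adjustment factor of the split, and take $u$ at which the numbers $r_j(u)$ are distinct. By Theorem 1(a), the eigenspaces of $KP$ with nonzero eigenvalue are exactly the $T_j$. By Lemma 4, the vectors
$$
\frac{1_{A_1}}{u(A_1)}-\frac{1_{A_i}}{u(A_i)},\qquad i=2,\dots,k,
$$
are eigenvectors with eigenvalue $r(u)$. So they lie in $V_j$ for the index $j$ with $r_j(u)=r(u)$. By continuity, this index is constant near $u$. The ratio $u(A_1)/u(A_i)$ is not constant there, so both $1_{A_1}$ and $1_{A_i}$ lie in $V_j$.

For the last statement, a split with support $\Omega$ is exact precisely when its adjustment factor is $1/u(\Omega)$. By Theorem 3 it can then be placed at the root. ∎

The block spaces can be found from any one tree in the class. Group its stages by the adjustment factors of their supports. Every event with $h(A)\neq0$ is an event or the support of some stage. So, by Theorem 4, $V_j$ is spanned by the indicators of the events in the $j$th group.

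**Example 2.** Consider the tree for the Christchurch Health and Development Study in [13, Section 4]. It records a child's socio-economic background ($++$, $+-$, $-+$ or $--$), hospital admission and number of life events. We call $+-$ and $-+$ the mixed backgrounds.

The distribution of the background is unrestricted, and the first three backgrounds share one admission probability. Life events have two stages. With the edge labels used there, the support $B$ of the first consists of the $++$ children and the admitted children of mixed background. The support of the second is $\Omega\setminus B$.

The fitted distribution of the background is the observed one. So all stages for background and admission have adjustment factor $1/u(\Omega)$.

The fitted probability of $B$ uses the admission rate pooled over three backgrounds. Its observed frequency uses the rate in the mixed backgrounds only. These differ for general data, and then the adjustment factors of $B$ and $\Omega\setminus B$ lie on opposite sides of $1/u(\Omega)$.

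Hence there are three blocks. The first space contains only functions of background and admission. The other two consist of the functions of life events supported on $B$ and on $\Omega\setminus B$, respectively.

By Theorem 4, in every equivalent tree, each stage involving life events has its support inside $B$ or inside $\Omega\setminus B$. For children of mixed background, admission is therefore settled before any such stage is reached. In [13], placing life events before admission was ruled out within one polynomial equivalence class. The argument here covers the whole statistical equivalence class without enumerating it.

## 5. Discussion

Square-free staged trees were introduced as a way of drawing models. Theorem 3 shows that the same class is singled out by its estimator alone. Theorem 2 shows that counting formulas always come from independent variables missing at random. Such a model fails to be a staged tree only if its reporting mechanism is randomized or cannot be carried out sequentially.

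The restriction to event counts in Theorem 2 is necessary. The curve associated with the discriminant of a cubic in [9, Section 2] has a rational MLE involving four pairwise non-proportional linear forms. The MLE of a one-parameter model with probabilities $\lambda_\omega\theta^{i_\omega}(1-\theta)^{j_\omega}$ involves at most three. Theorem 1 reduces the structure of general rational estimators to that of a single block, but we do not classify such blocks. We also do not characterize staged tree models in which a stage repeats along a path.

The proofs are constructive. The blocks are found by comparing adjustment factors at a general data vector, and each block contains a nested pair of events. Removing the resulting split always leaves a count map, so no choice has to be undone. Since an equivalence class is determined by its imset, it would be natural to carry out model selection directly on imsets, adding or removing one split at a time.

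## References

[1] Améndola, C., Nguyen, V. D. and Oldekop, J. (2025). One-dimensional discrete models of maximum likelihood degree one. arXiv:2507.18686.

[2] Andersson, S. A., Madigan, D. and Perlman, M. D. (1997). A characterization of Markov equivalence classes for acyclic digraphs. *Ann. Statist.* **25** 505–541.

[3] Baumeler, Ä. and Wolf, S. (2016). The space of logically consistent classical processes without causal order. *New J. Phys.* **18** 013036.

[4] Bik, A. and Marigliano, O. (2022). Classifying one-dimensional discrete models with maximum likelihood degree one. arXiv:2205.09547.

[5] Clarke, P. and Cox, D. A. (2020). Moment maps, strict linear precision, and maximum likelihood degree one. *Adv. Math.* **370** 107233.

[6] Coons, J. I. and Sullivant, S. (2021). Quasi-independence models with rational maximum likelihood estimator. *J. Symbolic Comput.* **104** 917–941.

[7] Curran, R. and Cattani, E. (2007). Restriction of $A$-discriminants and dual defect toric varieties. *J. Symbolic Comput.* **42** 115–135.

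[8] Davies, I., Duarte, E., Portakal, I. and Sorea, M.-Ş. (2021). Families of polytopes with rational linear precision in higher dimensions. arXiv:2109.08151.

[9] Duarte, E., Marigliano, O. and Sturmfels, B. (2021). Discrete statistical models with rational maximum likelihood estimator. *Bernoulli* **27** 135–154.

[10] Furukawa, K. and Ito, A. (2021). A combinatorial description of dual defects of toric varieties. *Commun. Contemp. Math.* **23**.

[11] Görgen, C., Bigatti, A., Riccomagno, E. and Smith, J. Q. (2018). Discovery of statistical equivalence classes using computer algebra. *Internat. J. Approx. Reason.* **95** 167–184.

[12] Görgen, C., Leonelli, M. and Marigliano, O. (2022). The curved exponential family of a staged tree. *Electron. J. Stat.* **16** 2607–2620.

[13] Görgen, C. and Smith, J. Q. (2018). Equivalence classes of staged trees. *Bernoulli* **24** 2676–2692.

[14] Haberman, S. J. (1974). *The Analysis of Frequency Data*. University of Chicago Press.

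[15] Hemmecke, R., Lindner, S. and Studený, M. (2012). Characteristic imsets for learning Bayesian network structure. *Internat. J. Approx. Reason.* **53** 1336–1349.

[16] Huh, J. (2014). Varieties with maximum likelihood degree one. *J. Algebr. Stat.* **5** 1–17.

[17] Klimova, A., Rudas, T. and Dobra, A. (2012). Relational models for contingency tables. *J. Multivariate Anal.* **104** 159–173.

[18] Robins, J. M. and Gill, R. D. (1997). Non-response models for the analysis of non-monotone ignorable missing data. *Stat. Med.* **16** 39–56.

[19] Rubin, D. B. (1976). Inference and missing data. *Biometrika* **63** 581–592.

[20] Smith, J. Q. and Anderson, P. E. (2008). Conditional independence and chain event graphs. *Artificial Intelligence* **172** 42–68.

[21] Studený, M. (2005). *Probabilistic Conditional Independence Structures*. Springer.
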